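\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\HMb}{\overline{HM}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\spinc}{spin$^c$ }
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The width of a protocork and the order of its difference element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ladu attached to every protocork a difference element $\Delta$ in the monopole Floer homology of its boundary, proved that it is $U$-torsion, and bounded its order by a number depending on a metric. We show that the order is governed by a directed cutwidth $w$ of the plumbing graph. Modulo $2$ it lies between $w/2$ and $w$ for every protocork, and it equals $\lceil w/2\rceil$ under a parity condition on the graph. The lower bound also holds over $\Z$. As a consequence, $\Delta$ vanishes if and only if the protocork is diffeomorphic to its reflection relative to the boundary.
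\end{abstract}

\section{Introduction}

Protocorks \cite{La1} describe the part of a simply connected $5$-dimensional $h$-cobordism that contains the handles. Let $P$ be a plumbing of spheres $A_1,\dots,A_n,B_1,\dots,B_n$ of square zero, with graph $\Gamma$. The $A$-spheres are disjoint, so are the $B$-spheres, and $A_j\cdot B_l=\delta_{jl}$. Thus $A_j$ meets $B_l$ in $\delta_{jl}+2m_{jl}$ points for some $m_{jl}\ge0$. Surgery on the $B$-spheres gives the \emph{protocork} $N_0$, and surgery on the $A$-spheres gives its \emph{reflection} $N_1$. Both have boundary $Y=\partial P$. Their relative invariants $x_0,x_1\in\HM(Y)$, with suitable homology orientations, define the \emph{difference element} $\Delta=x_0-x_1$.

The main theorem of \cite{La1} says that $\Delta$ is $U$-torsion and that its order $d_\Delta=\min\{k:U^k\Delta=0\}$ satisfies $2d_\Delta\le n_{MS}$. Here $n_{MS}$, which goes back to Morgan and Szab\'o \cite{MS}, is $2$ plus the largest relative degree of two irreducible monopoles on $Y$. It depends on a metric and a perturbation, and the theorem does not say when $\Delta$ is nonzero. In \cite{La2} Ladu computed that $\Delta$ has order one modulo $2$ when $n=m_{11}=1$.

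\paragraph{Main result.}
Let $G_\Gamma$ be the directed graph on $\{1,\dots,n\}$ with $m_{jl}$ arcs from $j$ to $l$, loops included. With $\preceq$ ranging over the total orders of $\{1,\dots,n\}$, put
\begin{equation}\label{eq:width}
w(\Gamma)=\min_{\preceq}\max_i\sum_{j\preceq i\preceq l}m_{jl},
\qquad
u(\Gamma)=\min_{\preceq}\max_i\sum_{j\preceq i}\Big\lceil\frac12\sum_{l\succeq i}m_{jl}\Big\rceil .
\end{equation}
We call $w=w(\Gamma)$ the \emph{width}. It is a variant of the directed cutwidth of $G_\Gamma$. Write $\F=\Z/2$, and let $\bar d_\Delta$ be the order of the image of $\Delta$ in $\HM(Y;\F)$.

\begin{theorem}\label{thm:main}
For every protocork the following hold.
\begin{enumerate}
\item $d_\Delta\ge\bar d_\Delta\ge\lceil w/2\rceil$.
\item $\bar d_\Delta\le u(\Gamma)\le\min\{w,\ (w+n)/2\}$.
\item If $m_{jl}$ is even for all $j\ne l$, in particular if $n=1$, then $\bar d_\Delta=\lceil w/2\rceil$.
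\end{enumerate}
\end{theorem}

The second inequality of item 2 is immediate from \eqref{eq:width}. Item 3 follows from the other two, since under its hypothesis only the term $j=i$ in $u(\Gamma)$ can be rounded.

The order thus depends on how the intersections are arranged, and it cannot be read off from their number. If $m_{jl}=2$ for all $j,l$, then $\bar d_\Delta=\lfloor(n+1)^2/4\rfloor$. If $m_{jl}=2$ for $|j-l|\le1$ and $m_{jl}=0$ otherwise, then $\bar d_\Delta=3$ for every $n\ge3$.

The lower bound shows that Floer homology detects every nontrivial protocork.

\begin{corollary}\label{cor:vanishing}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta=0$;
\item[(b)] $\Delta=0$ modulo $2$;
\item[(c)] $G_\Gamma$ has no directed cycle, a loop counting as a cycle;
\item[(d)] the identity of $Y$ extends to a diffeomorphism $N_0\to N_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
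Clearly (a) implies (b). By Theorem~\ref{thm:main}, (b) implies $w=0$, which is equivalent to (c).

If $w=0$, renumber the spheres so that $m_{jl}=0$ for $j\le l$. For each $i$ the spheres $A_1,\dots,A_i,B_i,\dots,B_n$ then have only one intersection point, that of $A_i$ with $B_i$. A neighbourhood of $A_i\cup B_i$ is a punctured $S^2\times S^2$, and surgery on either sphere turns it into a ball. So we may exchange $B_i$ for $A_i$ for $i=1,\dots,n$ in turn, which gives (d).

Finally (d) gives $x_0=\pm x_1$. Since $\Delta$ is $U$-torsion and $2x_0$ is not \cite[Section 4]{La1}, we get (a).
\end{proof}

The failure of (d) was shown in \cite[Section 2.5]{La1} for symmetric graphs with some $m_{ii}>0$. Together with the inequality $2d_\Delta\le n_{MS}$, item 1 also gives a topological lower bound for the Morgan--Szab\'o number.

\begin{corollary}
For every metric and perturbation as in \cite[Theorem 1.1]{La1}, we have $n_{MS}\ge w(\Gamma)$.
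\end{corollary}

Two questions remain open. For graphs not covered by item 3, we determine $\bar d_\Delta$ in general only up to a factor of two. Moreover our upper bound is proved only modulo $2$.

\paragraph{Sources of the methods.}
Juh\'asz and Zemke \cite{JZ} bounded the torsion order of the difference of two slice disk invariants by minimax quantities, and item 2 is in the same spirit. The factor $\frac12$ in its proof is the one in the higher type adjunction inequalities of Ozsv\'ath and Szab\'o \cite{OS1}, where half of the first homology of a surface dies in the ambient manifold. The Heegaard Floer homology of the manifolds $\Sigma_g\times S^1$ that we use was computed in \cite{JM}. The lower bound uses Bloom's cubes of Floer complexes \cite{Bl1}. It also forces a wall crossing by stretching along surfaces that violate the adjunction inequality, an idea found in the work of Strle \cite{St} and Konno \cite{Ko}.

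\paragraph{Organization.}
Section~\ref{sec:background} collects the Floer theory that we need. We prove item 1 of Theorem~\ref{thm:main} in Section~\ref{sec:lower} and item 2 in Section~\ref{sec:upper}. These two sections are independent.

\section{Background on monopole Floer homology.}\label{sec:background}

\emph{Outline.} Subsection~\ref{subsec:facts} lists known results. Subsection~\ref{subsec:cubes} adapts Bloom's cubes to a single \spinc structure. From now on the coefficients are in $\F$, and $\Delta=x_0+x_1$.

\subsection{Conventions and known results.}\label{subsec:facts}

In a torsion \spinc structure we grade $\HM$ by $\mathrm{gr}^{\mathbb Q}+1$, so that the generator $\hat1\in\HM(S^3)$ has degree $0$. A \spinc cobordism $W:Z\to Z'$ then has degree
\begin{equation}\label{eq:degree}
\tfrac14\big(c_1^2-2\chi(W)-3\sigma(W)\big)-\tfrac12\big(b_1(Z')-b_1(Z)\big).
\end{equation}
Completion in $U$ is understood. A class is $U$-torsion exactly when it maps to zero in $\HMb$. This is the case for all classes in non-torsion \spinc structures.

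\begin{enumerate}
\item[(F1)] Let $Z$ be a connected sum of copies of $S^1\times S^2$. Then $\HM(Z)$, with any local coefficients, is the homology of the torus of flat connections tensored with $\F[U]$ \cite[Section 36.1]{KM}. With constant coefficients it is free over $\F[U]\otimes\Lambda^*H_1(Z)$ on one class $\theta$ of degree $0$, the relative invariant of a $1$-handlebody. We write $\pi(y)\in\F[U]$ for the coefficient of $\theta$ in $y$.

\item[(F2)] A \spinc cobordism between rational homology spheres with $b_1=b^+=0$ induces an isomorphism on $\HMb$. A blow-up on whose exceptional class $c_1$ has value $\pm(2k+1)$ acts as $U^{k(k+1)/2}$ \cite[Sections 39.1, 39.3]{KM}.

\item[(F3)] If the triple cup product of $Z$ vanishes, then $\HMb$ has rank $2^{b_1(Z)}$ in each torsion \spinc structure \cite[Section 35]{KM}.

\item[(F4)] The surgeries on a framed knot give an exact triangle of cobordism maps
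\[
\HM(Z_\infty)\to\HM(Z_0)\to\HM(Z_1)\to\HM(Z_\infty),
\]
and likewise for $\HMb$. This holds with any local system supported in the knot complement \cite[Theorem 5.12]{KMOS}.

\item[(F5)] A connected cobordism from $Z\sqcup Z'$ to $Z''$ induces a map $\HM(Z)\otimes\HM(Z')\to\HM(Z'')$. It obeys the composition law when a cobordism is glued to any end, or when an incoming end is filled \cite{Bl2}, \cite[Section 2]{Lin}. The underlying identities hold in each homotopy class of trajectories separately, so they also hold with local coefficients. We write $y\boxtimes y'\in\HM(Z\#Z')$ for the product given by a $1$-handle.

\item[(F6)] $\HM(Z)\cong HF^-(Z)$ \cite{KLT,CGH,Ta}, compatibly with absolute gradings \cite{CG,HR,Ra}. If the generator of $HF^-(S^3)$ is placed in degree $0$, our degree is the Heegaard Floer degree minus $b_1(Z)/2$.
\end{enumerate}

\subsection{Cubes of cobordisms.}\label{subsec:cubes}

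Let $W$ be obtained from $[0,1]\times Z$ by attaching $1$- and $2$-handles along disjoint subsets of $\{1\}\times Z$. Divide the handles into groups indexed by a finite set $\Lambda$. For $x\subset\Lambda$, let $Z_x$ be the $3$-manifold obtained by attaching the groups in $x$. Fix a \spinc structure $\mathfrak t$ on $W$ that is torsion on $Z$.

\begin{proposition}\label{prop:cube}
There is a functor $x\mapsto C(Z_x)$ from the poset of subsets of $\Lambda$ to $\Z$-graded complexes and chain maps of degree zero, with the following properties.
\begin{enumerate}
\item If $H^1(W)\to H^1(Z_x)$ is onto, the homology of $C(Z_x)$ is $\HM(Z_x,\mathfrak t)$ with shifted grading. Between two such vertices, the functor induces the cobordism map of $\mathfrak t$.
\item If $Z_x$ contains a closed connected surface $\Sigma$ with $|\langle c_1(\mathfrak t),\Sigma\rangle|>2g(\Sigma)$, then $C(Z_x)$ is acyclic.
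\end{enumerate}
Up to natural quasi-isomorphism, the functor does not depend on the metrics and perturbations.
\end{proposition}

\begin{proof}
For $x\subset y$ let $W_{xy}$ be the cobordism from $Z_x$ to $Z_y$. Bloom \cite{Bl1} (see \cite{Bl2} for the version $\HM$) counts monopoles on $W_{xy}$ over a permutohedron of metrics, broken along the intermediate manifolds. This gives maps $D^x_y:\hat C_x\to\hat C_y$ of Floer complexes with $\sum_yD^y_zD^x_y=0$, where $D^x_x$ is the differential. Different choices give homotopy equivalent systems.

Perform this construction in the \spinc structure $\mathfrak t$, dividing only by the gauge transformations whose class lies in the image of $H^1(W;\Z)$. Such transformations of $Z_y$ extend to both sides of $Z_y$. Also, a class in $H^1(W_{xz})$ comes from $W$ as soon as its restriction to $Z_x$ does. Hence monopoles that match along $Z_y$ glue in a unique way, and the same identities hold.

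Now $\hat C_x$ is the Floer complex with local coefficients in the group ring of the cokernel of $H^1(W)\to H^1(Z_x)$. It is $\Z$-graded because $\langle a\cup c_1,[Z_x]\rangle=\langle a\cup c_1,[Z]\rangle=0$ for $a\in H^1(W)$. This gives item 1. In item 2 there is a metric on $Z_x$ with no monopoles \cite[Section 40.1]{KM}.

To obtain a strict functor, put $C(Z_x)=\bigoplus_{y\subset z\subset x}\hat C_y[\,|z\setminus y|\,]$, where $[k]$ raises degrees by $k$. The differential is the sum of the maps $D^y_{y'}$ at fixed $z$ and of the identity maps that remove one element of $z\setminus y$ from $z$. This iterated mapping cylinder is quasi-isomorphic to $\hat C_x$, and the structure maps are inclusions.
\end{proof}

Let $\mathcal P$ be a finite family of sets, and let $K$ be a functor with maps $K(S)\to K(S')$ for $S\supset S'$. We use the usual bar complex
\begin{equation}\label{eq:bar}
\hocolim_{\mathcal P}K=\bigoplus_{S_0\supsetneq\dots\supsetneq S_k}K(S_0)[k].
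\end{equation}

\section{The lower bound.}\label{sec:lower}

\emph{Outline.} We map $\HM(Y)$ to the homology of a homotopy colimit over the faces of an $n$-dimensional cube. The classes $x_0$ and $x_1$ go to two opposite vertices (Lemma~\ref{lem:vertices}), where they are not $U$-torsion (Lemma~\ref{lem:wall}). The homology of the complex attached to a face lies in degrees that drop with the number of intersections in that face (Lemma~\ref{lem:degree}). The width provides a wall of faces, separating the two vertices, on which these degrees are too low for $U^mx_0$ to be homologous to $U^mx_1$.

\subsection{The cube of faces.}

Let $V=\{A_1,B_1,\dots,A_n,B_n\}$, and let $v\mapsto\bar v$ exchange $A_j$ and $B_j$. Let $E$ be a set of \emph{arcs}, $m_{jl}$ of which have ends $A_j$ and $B_l$. For a set of arcs $D$ and for $S\subset V$, let $D(S)$ consist of the arcs of $D$ with both ends in $S$.

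Let $\cF$ be the family of subsets of $V$ that meet every pair $\{A_j,B_j\}$. This is the face poset of an $n$-cube. Its top face is $V$, and $S_A=\{A_1,\dots,A_n\}$ and $S_B=\{B_1,\dots,B_n\}$ are opposite vertices.

\begin{lemma}\label{lem:monotone}
Every edge path from $S_B$ to $S_A$ contains an edge $S$ with $|E(S)|\ge w$.
\end{lemma}

\begin{proof}
We use the uncrossing argument of Bienstock and Seymour \cite{BS}. Replace each face $S$ by its symmetric difference $X$ with $S_B$. We obtain the family of sets $X\subset V$ such that $B_j\in X$ implies $A_j\in X$, which is closed under union and intersection. The number $f(X)=|E(S)|$ counts the arcs with $A$-end in $X$ and $B$-end outside $X$. Hence $f(X\cup X')+f(X\cap X')\le f(X)+f(X')$.

If the lemma fails, this family contains a sequence $\emptyset=X_0,\dots,X_r=V$ with $|X_t\setminus X_{t-1}|\le1$ and $f(X_t)<w$. Among such sequences of length $r$, minimize first $\sum f(X_t)$ and then $\sum|X_t|$. We have $f(X_{t-1}\cup X_t)\ge f(X_t)$, for otherwise the union could replace $X_t$. So $f(X_{t-1}\cap X_t)\le f(X_{t-1})$. The intersection can then replace $X_{t-1}$, and minimality gives $X_{t-1}\subset X_t$.

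Order the indices by the time at which $B_j$ enters the sequence. The set that precedes the entry of $B_i$ contains $A_j$ for all $j\preceq i$, and contains no $B_l$ with $l\succeq i$. Thus $\sum_{j\preceq i\preceq l}m_{jl}<w$ for every $i$, contradicting \eqref{eq:width}.
\end{proof}

\subsection{A surgery presentation.}

Enlarge $E$ to $E^+=E\sqcup E_A\sqcup E_B$. For each $j$, the set $E_A$ has $n+1$ arcs with both ends at $A_j$, and $E_B$ has $n+1$ arcs with both ends at $B_j$.

Take the split union of $n$ Hopf links of linking number $-1$, with components indexed by $A_j$ and $B_j$, and of one copy of the Borromean rings for each $e\in E^+$. Call one of these rings $c_e$, and join the other two by bands to the Hopf components indexed by the ends of $e$. Denote the resulting components by $\ell_v$, $v\in V$. Put a dotted circle around every band, and add $2n-1$ spare split dotted circles. Let $\beta$ be the total number of dotted circles.

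We use two features of this diagram. First, if $c_e$ is erased, the other two rings fall apart and their bands can be retracted. Second, a band sum through its own dotted circle is an abstract connected sum of pairs. So it does not depend on the path of the band, and the feet of different bands can be slid past each other.

The Borromean rings with one dotted and two $0$-framed components describe two spheres of square zero plumbed at two points of opposite sign. Erase $c_e$ for $e\notin E$, dot the other $c_e$, and give the $\ell_v$ framing $0$. We then obtain $P$ with some additional $1$-handles, the $B$-spheres having their orientation reversed. Dotting the $\ell_{B_j}$, respectively the $\ell_{A_j}$, gives $N_0$, respectively $N_1$, with the same $1$-handles; compare \cite[Section 2.3]{La1}.

\paragraph{The manifolds $Y_D$.}
For $D\subset E^+$, let $Y_D$ be the surgery with coefficient $0$ on the $\ell_v$ and on the $\beta$ dotted circles, $+1$ on $c_e$ for $e\in D$, and $\infty$ on the other $c_e$.

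If $D\subset E\cup E_A$, we fill $Y_D$ as follows. Dot the $\ell_{B_j}$ and the $c_e$ with $e\in D$; together with the other dotted circles they form an unlink. Attach $2$-handles along the $\ell_{A_j}$ and along a $(-1)$-framed meridian of each dotted $c_e$. This filling has $H_1=\Z^\beta$ and $H_2=0$, so its relative invariant $y_0^D\in\HM(Y_D)$ has degree $0$. Exchanging $A$ and $B$ defines $y_1^D$ for $D\subset E\cup E_B$.

We have $y_0^\emptyset=y_1^\emptyset=\theta$. The additional $1$-handles and the meridional $2$-handles form a cobordism $Y\to Y_E$ that sends $x_i$ to $y_i^E$ for $i=0,1$. It therefore suffices to fix $m\ge0$ with $2m<w$ and to prove
\begin{equation}\label{eq:goal}
U^m(y_0^E+y_1^E)\ne0 .
\end{equation}

\subsection{The handles and the \spinc structure.}

Fix a large odd integer $q$, and put $\epsilon_{A_j}=1$ and $\epsilon_{B_j}=-1$. We apply Proposition~\ref{prop:cube} to the following groups of $2$-handles on $Y_{E^+}$. Meridians are oriented so as to link positively, and framings refer to the diagram. All attaching circles are null-homologous in $Y_{E^+}$, so we specify $\mathfrak t$ by the \emph{value} of $c_1(\mathfrak t)$ on each handle.
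\begin{itemize}
\item The group $d_e$, for $e\in E^+$, is a $0$-framed meridian of $c_e$, with value $1$.
\item The group $H_v$, for $v\in V$, contains a meridian $t_v$ of $\ell_v$ with framing $-q$ and value $\epsilon_v$. It also contains $q$ meridians of $\ell_{\bar v}$ with framing $-1$ and value $\epsilon_{\bar v}$.
\item The group $F$ contains $q-1$ meridians of each $t_v$ with framing $-1$, half with value $1$ and half with value $-1$. It also contains $0$-framed circles $f_1,\dots,f_n$ with value $2$ and $f'_1,\dots,f'_{n-1}$ with value $0$. Here $f_j$ is a band sum of a meridian of $\ell_{A_j}$ and a reversed meridian of $\ell_{B_j}$, and $f_j'$ is formed likewise from $\ell_{A_j}$ and $\ell_{A_{j+1}}$. Each of these bands passes through its own spare dotted circle.
\item The group $O$ consists of $m$ split unknots with framing $-1$ and value $3$.
\end{itemize}

The handle $d_e$ erases $c_e$. Its class has square $-1$ and is orthogonal to the others, so it gives a map $\HM(Y_D)\to\HM(Y_{D\setminus e})$ of degree $0$. Added to one of the fillings above, it produces the corresponding filling of $Y_{D\setminus e}$ blown up once. By (F2) it sends $y_i^D$ to $y_i^{D\setminus e}$.

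The group $O$ changes no $3$-manifold and induces $U^m$. It is not attached until the end of the proof.

For $D\subset E^+$ and $S\in\cF$ we single out two vertices of the cube.
\begin{itemize}
\item $Z_{D,S}$ is obtained by attaching $d_e$ for $e\notin D(S)$ and $H_v$ for $v\notin S$.
\item $T_D$ is obtained by attaching $d_e$ for $e\notin D$, all the $H_v$, and $F$.
\end{itemize}
Note that $Z_{D,V}=Y_D$. Item 1 of Proposition~\ref{prop:cube} applies to $Y_D$ and $T_D$. We grade the cube so that the complexes $C(Y_D)$ are not shifted.

\begin{lemma}\label{lem:acyclic}
For $q$ large and $S\ne V$, the complex $C(Z_{D,S})$ is acyclic.
\end{lemma}

\begin{proof}
Take $v\notin S$, so that $\bar v\in S$. All arcs with an end at $v$ have been erased, hence $\ell_v$ is a meridian of $\ell_{\bar v}$. The group $H_v$ is attached and $H_{\bar v}$ is not, so the coefficients of $\ell_v$ and $\ell_{\bar v}$ have become $1/q$ and $q$. A slam dunk removes $\ell_v$ and leaves $\ell_{\bar v}$ with coefficient $0$. This component has linking number zero with all the others. Capping off a Seifert surface in their complement gives a closed surface whose genus does not depend on $q$.

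The class of this surface lies in the kernel of the linking matrix and has coefficient $1$ on $\ell_{\bar v}$. It is therefore
\begin{equation}\label{eq:sigma}
\Sigma_v=\ell_{\bar v}+q\,\ell_v+\sum_{\lambda\in H_v}\lambda ,
\qquad\text{and}\qquad
\langle c_1(\mathfrak t),\Sigma_v\rangle=-(q-1)\epsilon_v .
\end{equation}
Now apply item 2 of Proposition~\ref{prop:cube}.
\end{proof}

\begin{lemma}\label{lem:degree}
For $q$ large, the homology of $C(T_D)$ vanishes in degrees above $n-|D|$.
\end{lemma}

\begin{proof}
\emph{The manifold $T_D$.} Surgery on the dotted circles and the $c_e$ gives $M=\#^\beta S^1\times S^2$. It turns the two remaining rings of each $e\in D$ into a Whitehead link $L_W$ with a positive clasp. Let $X$ be the cobordism from $M$ to $T_D$ formed by the handles $\ell_v$, $H_v$ and $F$, with $c_1$ extended by zero on the $\ell_v$.

Blow down the meridians of the $t_v$, and then the $t_v$ and the other meridians of the $\ell_v$. There are $4nq$ exceptional classes, each with value $\pm1$. The component $\ell_v$ becomes $\ell_v'$, with framing $q+1$ and value $(q+1)\epsilon_v$.

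Next slide the $\ell'_v$ over one another along the tree formed by the $f_j$ and $f_j'$, towards $\ell'_{A_1}$. Each $f_j$ and $f_j'$ becomes a $0$-framed meridian and splits off an $S^2$-bundle over $S^2$ \cite[Section 5.1]{GS}. What remains is a single handle along the band sum $K_D$ of all the $\ell_v$. Since the feet of the bands can be rearranged, $(M,K_D)$ is the connected sum of
\begin{itemize}
\item $n$ knotifications, in the sense of \cite[Section 2.1]{OS3}, of the negative Hopf link,
\item $|D|$ knotifications of $L_W$, and
\item some unknots in $S^1\times S^2$.
\end{itemize}

The class of the remaining handle has the form $\sum_v\ell_v'+\sum s_jf_j+\sum s_j'f_j'$, and it is orthogonal to $\ell_v'$ for $v\ne A_1$. Pairing with $\ell'_{B_j}$ gives $s_j=q$. So both its square and its value are $2nq$. Thus $T_D$ is the $2nq$-surgery on $K_D$, in the \spinc structure labelled $[0]$ in \cite[Section 4]{OS3}.

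\emph{The shift.} After the blow-downs, $c_1$ is dual to $\sum_j(\ell'_{A_j}-\ell'_{B_j}-f_j)$, which has square $2nq$. The handles $\ell_v$ span $n$ hyperbolic planes on which $c_1$ vanishes. Hence the cobordism $Y_D\to T_D$ has
\begin{equation}\label{eq:numbers}
c_1^2=2nq-4nq,\qquad \chi=4nq+2n-1,\qquad \sigma=1-4nq,\qquad b^+=n .
\end{equation}
By \eqref{eq:degree} its degree is $(2nq-1)/4-n$. It remains to show that $\HM(T_D,\mathfrak t)$ vanishes in unshifted degrees above $(2nq-1)/4-|D|$.

\emph{The vanishing.} The knot Floer homology of a non-split alternating link lies on the line $\mu-a=\sigma/2$, where $\mu$ and $a$ are the Maslov and Alexander gradings \cite[Theorem 4.1]{OS2}. The negative Hopf link has signature $1$. The link $L_W$ has odd signature, and changing one positive crossing makes it trivial, so its signature is $-1$. By the K\"unneth formula \cite[Theorem 7.1]{OS3}, $\widehat{HFK}(M,K_D)$ lies in the region $\mu-a\le\beta/2-|D|$.

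By the large surgery formula \cite[Section 4]{OS3}, $\widehat{HF}(T_D,[0])$ is the homology of the subquotient $\{\max(i,j)=0\}$ of the knot complex, with degrees raised by $(2nq-1)/4$. A generator of $\widehat{HFK}$ appears in this subquotient in degree $\mu-2\max(a,0)\le\mu-a$. So $\widehat{HF}(T_D,[0])$ vanishes above degree $(2nq-1)/4+\beta/2-|D|$. The same holds for $HF^-$, because a class of top degree is not divisible by $U$. We conclude by (F6).
\end{proof}

\subsection{A map to a homotopy colimit.}

The nerve of $\cF$ is an $n$-ball, and its boundary is the nerve of $\cF\setminus\{V\}$. By Lemma~\ref{lem:acyclic}, the homotopy colimit of $S\mapsto C(Z_{D,S})$ is therefore quasi-isomorphic to $C(Y_D)[n]$. We obtain maps
\[
\Psi_D:\HM_k(Y_D)\cong H_{k+n}\Big(\hocolim_{S\in\cF}C(Z_{D,S})\Big)\longrightarrow H_{k+n}\Big(\hocolim_{S\in\cF}C(T_{D(S)})\Big),
\]
which commute with the erasure of arcs. Erasing all arcs gives an augmentation $\alpha$ from the last group to $H_{k+n}(C(T_\emptyset))$. Put
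\[
z=\alpha\Psi_\emptyset(\theta)\in H_n(C(T_\emptyset)).
\]

\begin{lemma}\label{lem:wall}
The class $z$ is not $U$-torsion.
\end{lemma}

\begin{proof}
In $Y_\emptyset$ the $\ell_v$ form $n$ Hopf links split from the dotted circles. View $S^3$ as the $0$-surgery on these Hopf links, and consider the cube on $S^3$ formed by the groups $H_v$ and a group of $\beta$ $1$-handles. Let $L_j$ be obtained from $S^3$ by attaching $H_{A_i}$ and $H_{B_i}$ for all $i\le j$. It is a connected sum of lens spaces.

The groups $H_{A_j}$ and $H_{B_j}$ form a square from $L_{j-1}$ to $L_j$. Its two other vertices are copies of $L_{j-1}\#S^1\times S^2$ with a non-torsion \spinc structure. They are acyclic, so the square defines a map $\Theta_j:\HM(L_{j-1})\to\HM(L_j)$. The poset $\cF$ is a product of $n$ factors, and we may take the homotopy colimit one factor at a time. This gives
\[
z=\HM(W')\,\Theta_n\cdots\Theta_1(\hat1),
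\]
where $W'$ consists of the $1$-handles and the group $F$.

We claim that each $\Theta_j$ is injective. Give the four vertices of the square metrics of positive scalar curvature. The Floer complexes of the two intermediate vertices are then zero, and those of $L_{j-1}$ and $L_j$ are single towers of reducibles with zero differential. So $\Theta_j$ counts reducible monopoles on the cobordism $W_j:L_{j-1}\to L_j$, along a path of metrics that stretches one intermediate vertex at one end and the other at the other end.

The intersection form of $W_j$ is the sum of a negative definite form and a form of rank two and signature zero, and $b_1(W_j)=0$. The classes $\Sigma=\Sigma_{A_j}$ and $\Sigma'=\Sigma_{B_j}$ of \eqref{eq:sigma} have square zero, and $\Sigma\cdot\Sigma'=q^2+1$. Hence $b^+(W_j)=1$, and $\Sigma$ and $\Sigma'$ lie in the closure of the same component of the positive cone. Let $\omega$ be the self-dual $L^2$ harmonic form of norm one in this component.

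When the neck that contains $\Sigma$ has length $R$, averaging over the neck and applying the Cauchy--Schwarz inequality gives $\omega\cdot\Sigma=O(R^{-1/2})$. Write $[\omega]=s\Sigma+s'\Sigma'+\omega'$, with $\omega'$ orthogonal to both classes. Then $s'\to0$, and $\omega^2=1$ forces $s\to\infty$ and $|\omega'|=o(s)$. By \eqref{eq:sigma}, $c_1\cdot\omega\to-\infty$. In the same way $c_1\cdot\omega\to+\infty$ at the other end of the path.

So a generic path crosses the wall of reducible solutions an odd number of times. At each crossing there is exactly one abelian solution up to gauge. As in the proof of (F2), it contributes one point to each zero-dimensional moduli space of reducibles. Thus $\Theta_j$ is an isomorphism in all sufficiently negative degrees. It commutes with $U$, as one sees by adding a blow-up of value $3$ to the square. This proves the claim.

Finally, follow $W'$ by $2$-handles that cancel the dotted circles. The result is a cobordism between rational homology spheres with $b_1=0$. It has $b^+=0$ by \eqref{eq:numbers}, since the $W_j$ already contribute $n$. By (F2) it sends $\Theta_n\cdots\Theta_1(\hat1)$ to a non-torsion class, so $z$ is not torsion.
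\end{proof}

Since $E(S_A)=E(S_B)=\emptyset$, the vertices $S_A$ and $S_B$ give maps $\iota_A$ and $\iota_B$ from $H_*(C(T_\emptyset))$ to the target of $\Psi_E$. They satisfy $\alpha\iota_A=\alpha\iota_B=\mathrm{id}$.

\begin{lemma}\label{lem:vertices}
We have $\Psi_E(y_0^E)=\iota_B(z)$ and $\Psi_E(y_1^E)=\iota_A(z)$.
\end{lemma}

\begin{proof}
Take $D=E\cup E_A$. Then $D(S_B)=\emptyset$, whereas $|D(S)|\ge n+1$ for every other face $S$. In \eqref{eq:bar} we have $k\le n$. So by Lemma~\ref{lem:degree}, every summand with $S_0\ne S_B$ has homology only in degrees below $n$. Hence $\Psi_D(y_0^D)$, which has degree $n$, comes from the subcomplex $C(T_\emptyset)$ at $S_B$.

Erasing $E_A$, we get $\Psi_E(y_0^E)=\iota_B(z')$ for some $z'$. Applying $\alpha$ gives $z'=\alpha\Psi_\emptyset(y_0^\emptyset)=z$. The second identity follows in the same way, using $E_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
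The inequality $d_\Delta\ge\bar d_\Delta$ is clear, so we have to prove \eqref{eq:goal}. Attaching $O$ gives a natural transformation from our diagrams to diagrams of the same $3$-manifolds, and it induces $U^m$. Keeping the same notation for the new diagrams, we get from Lemma~\ref{lem:vertices}
\begin{equation}\label{eq:image}
\Psi_E\big(U^m(y_0^E+y_1^E)\big)=\iota_B(U^mz)+\iota_A(U^mz).
\end{equation}

Call a vertex of the cube \emph{near} if it is joined to $S_B$ by a path of edges $S$ with $|E(S)|<w$. By Lemma~\ref{lem:monotone}, $S_A$ is not near. Let $\cF_B$ consist of the faces that have a near vertex, and let $\cF_A$ consist of those that have a vertex which is not near. Every chain of faces lies in $\cF_A$ or in $\cF_B$. So the homotopy colimits of $S\mapsto C(T_{E(S)})$ over these families fit into a Mayer--Vietoris sequence.

Suppose that \eqref{eq:image} vanishes. Then the class $\iota_B(U^mz)$ over $\cF_B$ comes from the homotopy colimit over $\cF_A\cap\cF_B$. A face $S$ in this intersection has an edge that joins a near vertex to one that is not near, so $|E(S)|\ge w$. Applying $\alpha$, we find that $U^mz$ lies in the image of the homology of
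\[
\hocolim_{D\subset E,\ |D|\ge w}C(T_D).
\]
A chain $D_0\supsetneq\dots\supsetneq D_k$ in this family has $|D_0|\ge w+k$. By Lemma~\ref{lem:degree}, its summand in \eqref{eq:bar} has no homology above degree $n-w$. Hence neither has the whole complex. But $U^mz$ has degree $n-2m>n-w$, and it is nonzero by Lemma~\ref{lem:wall}. This contradiction proves \eqref{eq:goal}.
\end{proof}

\section{The upper bound.}\label{sec:upper}

\emph{Outline.} We imitate the proof of Corollary~\ref{cor:vanishing} and exchange $B_i$ for $A_i$ one index at a time. The intersections that stand in the way are removed by adding tubes to the $A$-spheres. A surface of genus $g>0$ cannot be surgered. However, Proposition~\ref{prop:xi} provides a Floer class on $\Sigma_g\times S^1$ that behaves like $U^{\lceil g/2\rceil}$ times the relative invariant of such a surgery.

\subsection{Local coefficients.}

Let $b_1,\dots,b_g$ be disjoint framed loops in a $3$-manifold $Z$. Near $b_k$, fix the spin structure that extends over a $2$-handle attached along $b_k$. A \spinc connection then has a holonomy $h_k\in\R/\Z$ around $b_k$. Let $\cL$ be the local system whose fibre consists of \emph{all} functions to $\F$ on the set of lifts of $(h_1,\dots,h_g)$ to $\R^g$.

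Let $W:Z\to Z'$ be a cobordism. For each $k$, choose in $W$ either a homology from $b_k$ to a framed loop in $Z'$ or a null-homology of $b_k$. Assume that the spin structures extend near these chains. In the first case the integral of the curvature carries lifts to lifts, and in the second it selects one lift. Restriction of functions is then a morphism of local systems, and so $W$ induces a map on Floer homology \cite[Section 23.3]{KM}.

These maps commute with the inclusion $\F\to\cL$ of the constant functions. If $W$ is spin, compatibly with the loops, and the \spinc structure is torsion, then the map does not depend on the chains. For handle attachments we always use product annuli and cores.

\subsection{Classes on $\Sigma_g\times S^1$.}

Take $g$ copies of the Borromean rings and form the connected sum $K_g$ of one component from each. Call the other components $\hat a_k,\hat b_k$ and their $0$-framed meridians $a_k,b_k$. Dotting the $\hat a_k,\hat b_k$ and giving $K_g$ framing $0$ describes $\Sigma_g\times D^2$ \cite[Section 6.1]{GS}.

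Let $Z^g_s$ be the surgery with coefficient $s$ on $K_g$ and $0$ on the other components. Thus $Z_0^g=\Sigma_g\times S^1$ and $Z^g_\infty=\#^{2g}S^1\times S^2$. We use the local system $\cL$ of the loops $b_k$ and the following maps of degree zero.
\begin{itemize}
\item The map $\kappa_k$ is given by a $2$-handle along $b_k$. It erases $\hat b_k$ and leaves $\hat a_k$ split. We put $\kappa=\kappa_1\cdots\kappa_g$.
\item The map $h$ is given by the $1$-handle that adds a split circle $\hat a_g$ to $Z_0^{g-1}$. It has the same target as $\kappa_g$.
\item The map $\varepsilon$, from $Z_0^g$ to $Z_\infty^g$, is given by a $2$-handle along a $0$-framed meridian of $K_g$.
\end{itemize}
Geometrically, let $C$ be the elementary $3$-dimensional cobordism from $\Sigma_{g-1}$ to $\Sigma_g$ with belt circle $b_g$. Then $h$ and $\kappa_g$ are induced by the inclusions of $\Sigma_{g-1}\times D^2$ and $\Sigma_g\times D^2$ into $C\times[-1,1]$. The map $\varepsilon$ is induced by plumbing a sphere of square zero to $\Sigma_g$.

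\begin{lemma}\label{lem:kappa}
The map $\kappa:\HM(Z^g_\infty;\cL)\to\HM(\#^gS^1\times S^2)$ is an isomorphism, and it sends $\theta$ to $\theta$.
\end{lemma}

\begin{proof}
On the space of all functions $\Z\to\F$, the shift minus the identity is onto, and its kernel consists of the constants. By (F1), the source of $\kappa$ is therefore free over $\F[U]\otimes\Lambda^*(a_1,\dots,a_g)$ on the class $\theta$. The handles of $\kappa$ cancel $1$-handles, so $\kappa\theta=\theta$. Finally, $\kappa$ commutes with $U$ and with the $a_k$.
\end{proof}

\begin{proposition}\label{prop:xi}
There are classes $\xi_g\in\HM(Z_0^g;\cL)$, in the torsion \spinc structure, with $\xi_0=\theta$ and
\begin{align}
\kappa_g(\xi_g)&=U^{\lceil g/2\rceil-\lceil(g-1)/2\rceil}\,h(\xi_{g-1}),\label{eq:compress}\\
\varepsilon(\xi_g)&=U^{\lceil g/2\rceil}\theta .\label{eq:dual}
\end{align}
\end{proposition}

\begin{proof}
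The first three steps treat $g\le2$. Consider the maps
\[
\HM(Z^2_0)\xrightarrow{\ G\ }\HM(Z^2_1)\xrightarrow{\ J\ }\HM(Z^2_\infty)
\]
of the triangle (F4). The cobordism of $J$ is negative definite, and we let $J_0$ be the contribution of one \spinc structure of degree zero. We use the same letters for these handles after other surgeries have been performed.

\emph{Step 1: there is a class $y\in\HM(Z^2_1)$ with $\pi(J_0y)=U$.}
For $s\in\{0,1,\infty\}^4$, let $Z(s)$ have coefficient $1$ on $K_2$ and coefficients $s$ on the other four components. These four form an unlink and all linking numbers vanish, so $Z(s)$ has trivial triple cup product.

Consider the triangle in which one entry of $s$ varies. Counting ranks with (F3), we see that the map from the $1$-term to the $\infty$-term is zero on $\HMb$. If $\HM$ of the $\infty$-term has no $U$-torsion, this map is also zero on $\HM$, and the triangle is a short exact sequence.

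If $s$ has an entry $\infty$ and no entry $0$, then $Z(s)$ is $S^3$ or the Poincar\'e sphere, so $\HM(Z(s))$ has no $U$-torsion. By induction on the number of zeros, the same holds for every $s$ with an entry $\infty$. So all these triangles are short exact, and the map from $\HM(Z_1^2)$ to $\HM(Z(1,1,1,1))$ is onto.

The manifold $Z(1,1,1,1)$ is the $+1$-surgery on the sum of two right-handed trefoils, and its correction term is $-2$ \cite[Corollary 1.5]{OS2}. By (F6) it has a non-torsion class of degree $-2$. Lift this class, and let $y$ be the part of the lift that lies in the torsion \spinc structure and in degree $-2$. The image of $y$ is still non-torsion, so $J_0$ sends that image to $U\hat1\in\HM(S^3)$ by (F2). We may instead attach the handle of $J_0$ first. The other four handles then cancel the summands of $Z_\infty^2$, and so they induce $\pi$. Hence $\pi(J_0y)=U$.

\emph{Step 2: there is a class $x\in\HM(Z^2_0;\cL)$ of degree $-2$ with $\pi(\kappa x)=U$.}
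After the handles of $\kappa$ are attached, $K_2$ is an unknot. The cobordism of $J$ is then a blow-up, whose \spinc structures cancel in pairs. So $\kappa J=J\kappa=0$, and Lemma~\ref{lem:kappa} shows that $J=0$ with coefficients in $\cL$. Hence, with these coefficients, $y=G(\tilde x)$ for some $\tilde x$.

For the unknot, $G$ and $J_0$ preserve $\pi$. Therefore $\pi(\kappa\tilde x)=\pi(\kappa J_0y)=U$. The target of $\kappa$ has no $U$-torsion, so $\kappa$ kills the non-torsion \spinc structures. We take for $x$ the part of $\tilde x$ in the torsion \spinc structure and in degree $-2$.

\emph{Step 3: correction of $x$.}
The target of $\kappa_2$ is $\HM(Z_0^1\#S^1\times S^2;\cL)$. By the triangle for an unknot, it is the sum of the images of $h$ and $h'$, where $h'$ adds the split circle $\hat a_2$ as a $2$-handle. Let $\rho$ be the map from $Z_0^1$ to $Z_0^2$ that adds $\hat b_2$ as a $1$-handle and then $\hat a_2$ as a $2$-handle. Then $h'=\kappa_2\rho$, and $\pi\kappa\rho=0$ because the image of $h'$ consists of multiples of $a_2$. After adding to $x$ a homogeneous class coming from $\rho$, we may therefore assume that $\kappa_2x=h(x')$ for some $x'$ of degree $-2$.

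Now $\kappa_1x'$ is a class of degree $-2$ in $\HM(\#^2S^1\times S^2)$ with $\pi(\kappa_1x')=U$. So it is either $U\theta$ or $U\theta+a_1t\,\theta$, where $t$ is the meridian of $K_0$. Let $r_g$ be the relative invariant of $\Sigma_g\times D^2$ in the torsion \spinc structure. Then $\kappa_gr_g=h(r_{g-1})$ and $r_0=t\,\theta$. In the second case, replace $x$ by $x+a_1r_2$ and $x'$ by $x'+a_1r_1$. The classes $\xi_2=x$ and $\xi_1=x'$ then satisfy \eqref{eq:compress}.

\emph{Step 4: higher genus.}
Take the product with $S^1$ of the elementary $3$-dimensional cobordism from $\Sigma_g\sqcup\Sigma_{g'}$ to $\Sigma_{g+g'}$. By (F5) it gives a multiplication
\[
\HM(Z_0^g;\cL)\otimes\HM(Z_0^{g'};\cL)\to\HM(Z_0^{g+g'};\cL).
\]
It preserves torsion \spinc structures, because the second homology of the cobordism comes from the incoming ends. The class $\xi_0$ is a unit, since it is the relative invariant of $B^3\times S^1$. The multiplication commutes with the maps $\kappa_k$ and $h$ on the second factor, whose handles are attached in a disjoint region.

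So the classes $\xi_{2k+1}=\xi_{2k}\cdot\xi_1$ and $\xi_{2k+2}=\xi_{2k}\cdot\xi_2$ satisfy \eqref{eq:compress}. Iterating \eqref{eq:compress} gives $\kappa\varepsilon\xi_g=\varepsilon\kappa\xi_g=U^{\lceil g/2\rceil}\theta$, and Lemma~\ref{lem:kappa} yields \eqref{eq:dual}.
\end{proof}

\subsection{Exchanging the spheres.}

Renumber the spheres according to an order that realizes $u=u(\Gamma)$, and put $g_j^i=\sum_{l\ge i}m_{jl}$ for $j\le i\le n+1$.

\paragraph{The tubed surfaces.}
Set aside one positive point of each $A_j\cap B_j$. Pair off the remaining points of each $A_j\cap B_l$ into pairs of opposite sign. Join each pair by an arc in $B_l$, so that the arcs are disjoint and miss all other intersection points. For $i\ge j$, let $\Sigma_j^i$ be the surface obtained by tubing $A_j$ along its arcs in $B_i,\dots,B_n$. It has genus $g_j^i$ and square zero. The surfaces $\Sigma_1^i,\dots,\Sigma_i^i,B_i,\dots,B_n$ are disjoint, except for one point of $\Sigma_i^i\cap B_i$.

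A collar $A_j\times[0,1]$ together with the solid tubes is an embedded oriented $3$-manifold, and its level surfaces are isotopic to the $\Sigma_j^i$. Its normal bundle is trivial. This identifies the neighbourhoods of all the $\Sigma_j^i$ with the models of the previous subsection, with the meridians of the tubes as the loops $b_k$. We number the tubes so that those along $B_n$ come first and those along $B_j$ come last.

\paragraph{Submanifolds of $P$.}
We consider the following regular neighbourhoods, made connected by a fixed tree of arcs.
\begin{itemize}
\item $Q_i$ is a neighbourhood of $\Sigma_1^{i+1},\dots,\Sigma_i^{i+1},B_{i+1},\dots,B_n$, for $0\le i\le n$.
\item $Q_i'$ is a neighbourhood of $\Sigma_1^{i},\dots,\Sigma_i^{i},B_{i+1},\dots,B_n$, for $1\le i\le n$.
\item $R_i$ is a neighbourhood of $Q_i'\cup B_i$.
\item $R_i'$ is a neighbourhood of the union of $Q_i'$ with the solid tubes along $B_i$ of its surfaces.
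\end{itemize}
Up to isotopy, $Q_{i-1}\subset R_i\supset Q_i'\subset R_i'\supset Q_i$.

Let $Q$ be any of these, and let $W_Q=P\setminus\operatorname{int}Q$. The group $H_2(Q)$ embeds as a direct summand of the unimodular lattice $H_2(P)$. So $H_2(P)\to H_2(P,W_Q)\cong H^2(Q)$ is onto, and $H_1(W_Q)\to H_1(P)$ is injective. The loops $b_k\subset\partial Q$ bound disks in $P$, hence they are null-homologous in $W_Q$.

Moreover $H_2(Q)$ contains its own orthogonal complement. By Mayer--Vietoris, $H_2(\partial Q)\to H_2(W_Q)$ is onto. So a \spinc structure on $W_Q$ that is torsion on $\partial Q$ is torsion. Since $P$ is spin, $W_Q$ induces a map
\[
\Phi_Q:\HM(\partial Q;\cL)\to\HM(Y)
\]
which, on the torsion \spinc structure, does not depend on the null-homologies. By the composition law, the maps $\Phi_Q$ are compatible with the inclusions above.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
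The manifolds $\partial Q_i$ and $\partial Q_i'$ are connected sums of $n$ manifolds of the form $Z_0^g$. On each, take the product $\boxtimes$ of the $n$ classes $\xi_g$, in the order of the indices and with a fixed bracketing. Let $z_i$ and $z_i'$ be the images of these products in $\HM(Y)$. Since $\xi_0$ is the relative invariant of $S^1\times B^3$, we have $z_0=x_0$ and $z_n=x_1$. Put
\[
k_i=\sum_{j\le i}\lceil g_j^{i+1}/2\rceil,\qquad k_i'=\sum_{j\le i}\lceil g_j^{i}/2\rceil .
\]
Then $k_0=k_n=0$, and $k_{i-1},k_i\le k_i'\le u$.

First compare the classes of $Q_{i-1}$ and $Q_i'$ on $\partial R_i$. By (F5) only the $i$-th factor changes. The $i$-th summand of $R_i$ is the plumbing of $\Sigma_i^i$ and $B_i$. Surgery on $B_i$ turns it into a $1$-handlebody, so the factor $\xi_0$ of $B_i$ is sent to $\theta$. By \eqref{eq:dual}, the factor of $\Sigma_i^i$ is sent to $U^{\lceil g_i^i/2\rceil}\theta$. Hence
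\[
z_i'=U^{k_i'-k_{i-1}}z_{i-1}.
\]

Next compare the classes of $Q_i'$ and $Q_i$ on $\partial R_i'$. Applying \eqref{eq:compress} once for each tube along $B_i$ gives
\[
z_i'=U^{k_i'-k_i}z_i .
\]

Multiplying by $U^{u-k_i'}$, we get $U^{u-k_{i-1}}z_{i-1}=U^{u-k_i}z_i$ for $i=1,\dots,n$. Therefore $U^ux_0=U^ux_1$, that is, $\bar d_\Delta\le u(\Gamma)$.
\end{proof}

\end{document}
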